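# When a Global Nonequilibrium Temperature Exists: An Exact Criterion and the Optimal Clausius Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gujrati's system-intrinsic thermodynamics assigns to every macrostate a global temperature $T=1/\beta$ that fixes the direction of the exchange macroheat $d_{\rm e}Q$ and satisfies $dS\ge\beta\,d_{\rm e}Q$. We determine when such a temperature exists for any finite classical or quantum system exchanging heat by Markovian dynamics with detailed balance. It exists *if and only if* the media exchange a single energy quantum with the system through proportional couplings. Otherwise it fails arbitrarily close to equilibrium, whatever the definition of $T$. We then find the law that replaces it. For rates that vary monotonically with the inverse temperature $\beta_0$ of the medium, the contact temperature of every macrostate obeys $(\beta-\beta_0)d_{\rm e}Q\le K(v)\,d_{\rm i}S$. Here $v=\Omega|\beta-\beta_0|$, and $\Omega$ is the largest quantum exchanged. The explicit function $K(v)=1+v^2/16+O(v^4)$ is independent of the size of the system and is *optimal for every* $v$. We apply the results to a composite system and to Ising lattices.

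## I. Introduction

The temperature of a body in equilibrium (EQ) fixes the direction of heat flow and converts heat into entropy. Whether one number can do both for a nonequilibrium (NEQ) body is an old question, which Gujrati [1] traces to Planck. The central claim of Ref. [1] is that it always can. The inverse temperature is defined there as $\beta=(\partial S/\partial E)_\xi$ at fixed internal variables $\xi$. The entropy generated in a medium at inverse temperature $\beta_0$ is then split as

$$
d_{\rm i}S\doteq dS-\beta_0d_{\rm e}Q=(\beta-\beta_0)\,d_{\rm e}Q+(dS-\beta\,d_{\rm e}Q).\tag{1}
$$

The last bracket is $\beta\,d_{\rm i}W$, with $d_{\rm i}W$ the irreversible macrowork. Both terms are asserted to be nonnegative. This gives the Clausius statement and the cyclic inequality $\oint\beta\,d_{\rm e}Q\le0$.

### A. The Problem

The second law controls only the sum in Eq. (1), so the separate signs need a proof. Moreover, the derivative does not determine $\beta$. If $dS=\beta\,dE+\beta A\,d\xi$, replacing $\xi$ by $\xi+cE$ replaces $\beta$ by $\beta(1-cA)$, which can take any value when $\beta A\neq0$. We therefore allow $\beta$ to be *any* function of the macrostate and ask whether the two signs can hold.

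### B. Earlier Work

Muschik [2] defined the contact temperature as the temperature of a medium with which no net heat is exchanged. His formalism takes the last bracket of Eq. (1), evaluated with this temperature, to be nonnegative. Joye and Merkli [3] recently constructed a thermometer for which every state of a finite quantum system has a unique contact temperature. No temperature predicts the direction of heat flow for all contacts [4], and the zeroth law can fail between finite bodies [5]. For a single quantum, the apparent temperature of Latune, Sinayskiy and Petruccione [6] does predict it. These results concern the first term of Eq. (1).

The second term is known to vanish instantaneously for canonical states [7]. Polettini and Esposito [8] bounded the stationary entropy production by the current through one transition times its distance from stalling. Shiraishi and Saito [9] bounded the entropy production using the second moment of the exchanged energy. Schaller [10] showed that ladder systems with a single quantum have thermal steady states between several baths. The stronger property that a state stays canonical throughout relaxation was classified in Ref. [11].

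We add two results. Theorem 5 gives a necessary and sufficient condition for both signs to hold in all macrostates; the necessity is the new part. Theorem 12 gives the best possible inequality when they do not.

### C. Layout

Sect. II fixes the notation. Sect. III proves the existence criterion, and Sect. IV the optimal inequality. Sect. V contains applications. Sect. VI discusses the scope of the results.

## II. Notation, Definitions and a Basic Inequality

The system $\Sigma$ has a Hamiltonian $H$ and a finite but arbitrary number of microstates. A macrostate is a positive definite density matrix $\rho$, diagonal in the classical case. We set $k_{\rm B}=1$ and write

$$
S=-\mathrm{Tr}\,\rho\ln\rho,\qquad \langle X\rangle=\mathrm{Tr}\,\rho X,\qquad \pi_b=e^{-bH}/\mathrm{Tr}\,e^{-bH},
$$

and $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$.

**Definition 1.** A *channel* $c$ is an operator $L_c\ne0$ with $[H,L_c]=-\omega_cL_c$. We call $\omega_c>0$ its *quantum*. A *medium* $\alpha$ at inverse temperature $\beta_\alpha\in\mathbb R$ acts through finitely many channels by the generator

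$$
\mathcal G_\alpha=\mathcal I_\alpha+\sum_cg_{c\alpha}\left(e^{\beta_\alpha\omega_c/2}\mathcal D[L_c]+e^{-\beta_\alpha\omega_c/2}\mathcal D[L_c^\dagger]\right).\tag{2}
$$

The couplings $g_{c\alpha}\ge0$ are not all zero, and a channel is *open* if $g_{c\alpha}>0$. Internal relaxation is described by $\mathcal I_\alpha\rho=-i[H',\rho]+\sum_j\mathcal D[B_j]\rho$, where $H'$ and the $B_j$ are Hermitian and commute with $H$.

This is the standard weak-coupling dynamics [12]. It includes every classical master equation with detailed balance: take $L_c=|k\rangle\langle l|$ for a transition that lowers the energy, and $B_j\propto|k\rangle\langle l|+|l\rangle\langle k|$ for one that conserves it.

The rates of $d_{\rm e}Q$, $dS$ and $d_{\rm i}S$ are

$$
J_\alpha=\mathrm{Tr}\,H\mathcal G_\alpha\rho,\qquad \dot S_\alpha=-\mathrm{Tr}\,(\mathcal G_\alpha\rho)\ln\rho,\qquad\sigma_\alpha=\dot S_\alpha-\beta_\alpha J_\alpha.\tag{3}
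$$

Each channel has an apparent inverse temperature [6],

$$
b_c=\frac1{\omega_c}\ln\frac{U_c}{D_c},\qquad U_c=\langle L_cL_c^\dagger\rangle,\qquad D_c=\langle L_c^\dagger L_c\rangle.\tag{4}
$$

Since $\pi_bL_c^\dagger=e^{-b\omega_c}L_c^\dagger\pi_b$, all $b_c$ equal $b$ in the state $\pi_b$. The current is $J_\alpha=\sum_cJ_{c\alpha}$, with

$$
J_{c\alpha}=2g_{c\alpha}\omega_c\sqrt{U_cD_c}\,\sinh\frac{\omega_c(b_c-\beta_\alpha)}2.\tag{5}
$$

**Criterion 2.** For a given family of media, the two signs in Eq. (1) require a real function $\beta(\rho)$ such that, for all $\rho$ and $\alpha$:

- **T1.** $J_\alpha$ has the sign of $\beta(\rho)-\beta_\alpha$.
- **T2.** $\dot S_\alpha\ge\beta(\rho)J_\alpha$.

We assume no continuity. The function may depend on the family, but not on which medium is attached, so it is a weaker notion than a system-intrinsic temperature.

We will use a channelwise form of Spohn's inequality [13].

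**Proposition 3.** *For every $\rho$,*

$$
\dot S_\alpha\ge\sum_cb_cJ_{c\alpha},\qquad\text{and hence}\qquad\sigma_\alpha\ge\sum_c(b_c-\beta_\alpha)J_{c\alpha}\ge0.\tag{6}
$$

**Proof.** Work in an eigenbasis of $\rho$, with eigenvalues $p_i$. For any $L\neq0$, the log-sum inequality gives

$$
-\mathrm{Tr}\,(\mathcal D[L]\rho)\ln\rho=\sum_{i,j}|L_{ji}|^2p_i\ln\frac{p_i}{p_j}\ge\langle L^\dagger L\rangle\ln\frac{\langle L^\dagger L\rangle}{\langle LL^\dagger\rangle}.
$$

The right side is zero for $B_j$, equals $-\omega_cb_cD_c$ for $L_c$, and equals $\omega_cb_cU_c$ for $L_c^\dagger$. The commutator does not change $S$. Summing with the rates in Eq. (2) gives the result. ∎

## III. Existence of a Global Temperature

### A. The Criterion

**Definition 4.** A family of media is *monochromatic* if all its open channels have the same quantum $\omega$, and there are operators $\hat U,\hat D$ and numbers $\kappa_\alpha>0$ such that

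$$
\sum_cg_{c\alpha}L_cL_c^\dagger=\kappa_\alpha\hat U,\qquad\sum_cg_{c\alpha}L_c^\dagger L_c=\kappa_\alpha\hat D.\tag{7}
$$

**Theorem 5 (Existence).** *For a family containing at least two different temperatures, the following are equivalent.*

*(a) Some function $\beta(\rho)$ satisfies T2.*

*(b) For any two media at different temperatures and any $\lambda_1,\lambda_2>0$, the generator $\lambda_1\mathcal G_1+\lambda_2\mathcal G_2$ has a canonical stationary state.*

*(c) The family is monochromatic.*

*When they hold, both T1 and T2 are satisfied by*

$$
\beta(\rho)=\omega^{-1}\ln\big(\langle\hat U\rangle/\langle\hat D\rangle\big).\tag{8}
$$

*When they fail, there are two media, with $\beta_1<\beta_2$, that have the following property. For all but finitely many $b\in(\beta_1,\beta_2)$, there are macrostates arbitrarily close to $\pi_b$ in which no real $\beta$ satisfies T2 for both.*

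We prepare the proof with two propositions.

### B. An Obstruction Near Equilibrium

We have $\mathcal I_\alpha\pi_b=0$. Commuting $\pi_b$ through the $L_c$ gives $\mathcal G_\alpha\pi_b=F_\alpha(b)\pi_b$, where

$$
F_\alpha(z)=2\sum_cg_{c\alpha}\sinh\frac{\omega_c(z-\beta_\alpha)}2\left(e^{z\omega_c/2}L_c^\dagger L_c-e^{-z\omega_c/2}L_cL_c^\dagger\right).\tag{9}
$$

Take two media and $\beta_1<b<\beta_2$. Eq. (5) gives $J_1(\pi_b)>0>J_2(\pi_b)$, so we can define

$$
\Xi_b\doteq\frac{F_1(b)}{J_1(\pi_b)}-\frac{F_2(b)}{J_2(\pi_b)}.\tag{10}
$$

This operator is Hermitian and commutes with $H$. It is diagonal in the classical case.

**Proposition 6.** *If $\Xi_b\ne0$, then for all sufficiently small $s>0$ no real $\beta$ satisfies T2 for both media in the macrostate $\rho_s\propto\exp(-bH+s\,\Xi_b)$.*

**Proof.** For small $s$ we still have $J_1>0>J_2$, so T2 requires $\dot S_2/J_2\le\beta\le\dot S_1/J_1$. The form of $\ln\rho_s$ gives $\dot S_\alpha=bJ_\alpha-s\,\mathrm{Tr}\,\Xi_b\mathcal G_\alpha\rho_s$. Therefore

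$$
\frac{\dot S_1}{J_1}-\frac{\dot S_2}{J_2}=-s\,\mathrm{Tr}\,\Xi_b\left(\frac{\mathcal G_1\rho_s}{J_1}-\frac{\mathcal G_2\rho_s}{J_2}\right)=-s\,\mathrm{Tr}\,\Xi_b^2\pi_b+O(s^2).
$$

This is negative for small $s>0$. ∎

### C. When the Obstruction Vanishes

The next proof separates the zeros and poles of a function between two half-planes. We borrow this idea from the Wiener–Hopf theory of random walks [14]. We also use the following consequence of Hadamard's factorization theorem [15]: two entire functions of exponential type with the same zeros, counted with multiplicity, differ by a factor $e^{pz+q}$.

**Proposition 7.** *If $\Xi_b=0$ for infinitely many $b\in(\beta_1,\beta_2)$, the two media are monochromatic.*

**Proof.** *Step 1: continuation.* The entire functions $j_\alpha(z)=\mathrm{Tr}\,HF_\alpha(z)e^{-zH}$ are nonzero at real $z\ne\beta_\alpha$. By assumption, $j_2F_1-j_1F_2$ has infinitely many zeros in a bounded interval, so it vanishes identically. Thus $F_1=RF_2$, where $R=j_1/j_2$ is a scalar meromorphic function that is not identically zero.

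Let $P_E$ project on the energy level $E$. For $E'\neq E$, let $w_\alpha(E,E')=\mathrm{Tr}\,P_{E'}\mathcal G_\alpha P_E\ge0$ be the total rate from $E$ to $E'$. Eq. (2) gives $w_\alpha(E',E)=e^{\beta_\alpha(E'-E)}w_\alpha(E,E')$, and Eq. (9) gives

$$
f_{\alpha,E}(z)\doteq\mathrm{Tr}\,P_EF_\alpha(z)=\sum_{E'\ne E}w_\alpha(E,E')\left[e^{-(z-\beta_\alpha)(E'-E)}-1\right].\tag{11}
$$

We have $f_{1,E}=Rf_{2,E}$ for every $E$.

Call a level *active* if $f_{\alpha,E}\not\equiv0$, that is, if some transition leaves it. The two media have the same active levels. Let $E_-$ and $E_+$ be the lowest and highest of them, and write $f_{\alpha,\pm}$ for the corresponding functions. The target of any transition is active. Hence all transitions from $E_-$ go up, and all those from $E_+$ go down.

*Step 2: zeros and poles.* By Eq. (11), $f_{\alpha,-}$ has negative real part for $\mathrm{Re}\,z>\beta_\alpha$. Likewise, $f_{\alpha,+}$ has negative real part for $\mathrm{Re}\,z<\beta_\alpha$.

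On the line $\mathrm{Re}\,z=\beta_\alpha$, each of these functions vanishes exactly where $e^{i\omega\,\mathrm{Im}\,z}=1$ for all the quanta $\omega$ that it contains. Its zeros on that line therefore form either the single point $\beta_\alpha$ or a progression $\beta_\alpha+(2\pi i/\nu)\mathbb Z$ with $\nu>0$. They are simple, because the derivative there is a sum of real terms of one sign.

Now use both representations

$$
R=f_{1,-}/f_{2,-}=f_{1,+}/f_{2,+}.
$$

They show that $R$ has no zeros off the line $\mathrm{Re}\,z=\beta_1$ and no poles off the line $\mathrm{Re}\,z=\beta_2$. On the first line $f_{2,+}\ne0$, so the zeros of $R$ are those of $f_{1,+}$. On the second line $f_{1,-}\ne0$, so the poles of $R$ are the zeros of $f_{2,-}$.

Let $\nu_1$ and $\nu_2$ be the parameters of these two progressions, and put $s_\alpha(z)=\sinh[\nu_\alpha(z-\beta_\alpha)/2]$. If the set is a single point, put instead $\nu_\alpha=0$ and $s_\alpha(z)=z-\beta_\alpha$. The functions $f_{1,-}s_2$ and $f_{2,-}s_1$ are of exponential type and have the same zeros. Hence $R=e^{pz+q}s_1/s_2$.

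*Step 3: the limits of $R$.* On the real axis, $f_{\alpha,-}$ tends to a negative constant as $z\to+\infty$, and $f_{\alpha,+}$ does so as $z\to-\infty$. Thus $R(\pm\infty)$ are finite and positive. For large real $|z|$,

$$
\ln|R(z)|=z\,\mathrm{Re}\,p+\tfrac12(\nu_1-\nu_2)|z|+O(\ln|z|).
$$

This forces $\mathrm{Re}\,p=0$ and $\nu_1=\nu_2\doteq\nu$. Consequently,

$$
R(+\infty)/R(-\infty)=e^{\nu(\beta_2-\beta_1)}.\tag{12}
$$

Let $\Omega$ be the largest quantum open in either medium. Choose levels $E$ and $E'=E+\Omega$ that are connected by at least one medium. From Eq. (11),

$$
\lim_{z\to-\infty}e^{z\Omega}f_{\alpha,E}(z)=w_\alpha(E',E),\qquad\lim_{z\to+\infty}e^{-z\Omega}f_{\alpha,E'}(z)=e^{-\beta_\alpha\Omega}w_\alpha(E',E).
$$

Since $R(-\infty)$ is finite and positive, both $w_\alpha(E',E)$ are positive. The two limits then give $R(+\infty)/R(-\infty)=e^{\Omega(\beta_2-\beta_1)}$. Comparison with Eq. (12) shows that $\nu=\Omega$.

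*Step 4: a single quantum.* We now know that $R$ vanishes at $\beta_1+2\pi i/\Omega$, so every $f_{1,E}$ vanishes there. The real part of Eq. (11) gives $\cos(2\pi\omega_c/\Omega)=1$ for every channel open in medium 1. As $0<\omega_c\le\Omega$, we have $\omega_c=\Omega$. The pole at $\beta_2+2\pi i/\Omega$ gives the same conclusion for medium 2.

*Step 5: proportionality.* Denote the left sides of Eq. (7) by $\hat U_\alpha$ and $\hat D_\alpha$. The identity $F_1=RF_2$ now reads

$$
e^{z\Omega}\hat D_1-\hat U_1=r(z)\,(e^{z\Omega}\hat D_2-\hat U_2)
$$

for a scalar function $r$. We have $\mathrm{Tr}\,P_{E_-}\hat D_\alpha=0$ and $\mathrm{Tr}\,P_{E_-}\hat U_\alpha>0$, so $r$ is a positive constant. Hence $\hat U_1=r\hat U_2$ and $\hat D_1=r\hat D_2$. ∎

### D. Proof of Theorem 5

A family is monochromatic if each of its pairs at different temperatures is. Indeed, two media at the same temperature can both be compared with a third at another temperature.

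Suppose (c) fails. By Proposition 7, some pair has $\Xi_b\neq0$ for all but finitely many $b$. Proposition 6 then gives the last assertion of the theorem. In particular, (a) implies (c).

Suppose (b) holds, and let $\pi_b$ be stationary. Then $\lambda_1J_1+\lambda_2J_2=0$, so $b$ lies strictly between $\beta_1$ and $\beta_2$, and $\lambda_1/\lambda_2=-J_2(\pi_b)/J_1(\pi_b)$. The relation $\lambda_1F_1(b)+\lambda_2F_2(b)=0$ becomes $\Xi_b=0$. Different ratios $\lambda_1/\lambda_2$ give different $b$, so Proposition 7 yields (c).

Suppose (c) holds. By Eq. (9), $\lambda_1F_1(b)+\lambda_2F_2(b)$ contains the scalar factor

$$
\sum_{\alpha=1,2}\lambda_\alpha\kappa_\alpha\sinh[\omega(b-\beta_\alpha)/2],
$$

which vanishes at some $b$ between $\beta_1$ and $\beta_2$. This gives (b).

Finally, still assuming (c), apply the log-sum inequality to the sums of $U_c\ln(U_c/D_c)$ and of $D_c\ln(D_c/U_c)$ in Eq. (6). We obtain

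$$
\dot S_\alpha\ge\kappa_\alpha\left(e^{-\beta_\alpha\omega/2}\langle\hat U\rangle-e^{\beta_\alpha\omega/2}\langle\hat D\rangle\right)\ln\frac{\langle\hat U\rangle}{\langle\hat D\rangle}=\beta(\rho)J_\alpha,
$$

with $\beta(\rho)$ from Eq. (8). This is T2, and hence (a). The bracket has the sign of $\beta(\rho)-\beta_\alpha$, which is T1. ∎

**Remark 8.** The macrostates $\rho_s$ maximize $S$ at fixed $E$ and $\xi=\langle\Xi_b\rangle$. They are therefore internal-equilibrium macrostates in the sense of Ref. [1], with one internal variable. Attaching both media with weights $\lambda_\alpha=1/|J_\alpha|$ makes their entropy decrease while their energy is instantaneously constant. The operator $\Xi_b$ does not involve $\mathcal I_\alpha$. Thus no finite rate of internal relaxation removes the failure, although it can narrow the range of $s$.

## IV. The Optimal Clausius Inequality

### A. The Contact Temperature

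We now keep the channels fixed and vary the temperature of the medium.

**Definition 9.** A *contact* specifies couplings $g_c(b)>0$ for a medium at inverse temperature $b$. It is *monotone* if it is defined for all real $b$, with every upward rate nonincreasing and every downward rate nondecreasing in $b$. Equivalently,

$$
\left|\ln\frac{g_c(b)}{g_c(b')}\right|\le\frac{\omega_c|b-b'|}2.\tag{13}
$$

Glauber, Metropolis and symmetric Arrhenius rates are monotone. We write $J_c(b)$ and $J(b)$ for the currents in a fixed macrostate.

**Proposition 10.** *For a monotone contact, exactly one function $\beta(\rho)$ satisfies T1 for all temperatures of the medium. It is the zero of $J(b)$, and it lies between $\min_cb_c$ and $\max_cb_c$.*

**Proof.** Each $J_c(b)/\omega_c$ is the upward rate times $U_c$ minus the downward rate times $D_c$. Both rates are continuous and monotone, and their ratio is $e^{-b\omega_c}$. Hence $J(b)$ is continuous and strictly decreasing. By Eq. (5), it is positive for $b<\min_cb_c$ and negative for $b>\max_cb_c$. ∎

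This is Muschik's contact temperature [2]; compare Ref. [3]. It equals $b$ in $\pi_b$, can have either sign, and is unchanged when $\Sigma$ is replaced by many independent copies.

### B. A Bound for Arbitrary Rates

Fix $\rho$, a zero $\beta$ of $J(b)$, and a medium at $\beta_0\ne\beta$. Write $J=J(\beta_0)$, and let $\sigma$ be the entropy generation rate in this medium. The substitution

$$
H\to-H,\qquad L_c\to L_c^\dagger,\qquad b\to-b
$$

preserves the dynamics and Eq. (13). We may therefore assume $\Delta\doteq\beta-\beta_0>0$ in the proofs.

Put $b_c=\beta_0+t_c\Delta$ and $v_c=\omega_c|\beta-\beta_0|$. For $t_c>0$, the current $J_c(\beta_0)$ is positive, and

$$
r_c\doteq\frac{J_c(\beta)}{J_c(\beta_0)}=\frac{g_c(\beta)}{g_c(\beta_0)}\,\frac{\sinh[v_c(t_c-1)/2]}{\sinh(v_ct_c/2)}.\tag{14}
$$

Suppose that we can find $K\ge1$ and $\mu\ge0$ such that

$$
Kt_c-1\ge\mu r_c\qquad\text{whenever }t_c>0.\tag{15}
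$$

Then $(Kt_c-1)J_c(\beta_0)\ge\mu J_c(\beta)$ for every channel. For $t_c\le0$ this is automatic, since the left side is nonnegative and the right side is nonpositive. Summing over $c$, and using Eq. (6) and $J(\beta)=0$, we find

$$
K\sigma-\Delta J\ge\Delta\sum_c(Kt_c-1)J_c(\beta_0)\ge\mu\Delta J(\beta)=0.\tag{16}
$$

It thus suffices to verify Eq. (15).

**Theorem 11.** *For any contact, any macrostate and any zero $\beta$ of $J(b)$,*

$$
(\beta-\beta_0)J\le\cosh^2(\delta/4)\,\sigma,\tag{17}
$$

*where*

$$
\delta=\ln\frac{\max_ch_c}{\min_ch_c},\qquad h_c=\frac{g_c(\beta_0)}{g_c(\beta)}\,\frac{\sinh(v_c/2)}{v_c/2}.
$$

**Proof.** For $\epsilon,t>0$, we have

$$
\frac{\sinh\epsilon}{\epsilon}\,\frac{\sinh[\epsilon(t-1)]}{\sinh(\epsilon t)}\le\frac{t-1}t.
$$

For $t>1$, the left side is $1/\{\epsilon\coth\epsilon+\epsilon\coth[\epsilon(t-1)]\}$, and the claim follows from $\coth y\ge1/y$. For $t\le1$, it follows from $\sinh\epsilon/\sinh(\epsilon t)\ge1/t$ and $\sinh[\epsilon(1-t)]\ge\epsilon(1-t)$.

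Hence $r_c\le(t_c-1)/(h_ct_c)$. Choose $\mu=(\max_ch_c\,\min_ch_c)^{1/2}$ and put $\theta_c=\mu/h_c$, so that $|\ln\theta_c|\le\delta/2$. Eq. (15) holds if

$$
Kt^2-(1+\theta_c)t+\theta_c\ge0\quad\text{for all }t.
$$

This is so when $K\ge(1+\theta_c)^2/4\theta_c=\cosh^2(\frac12\ln\theta_c)$. The choice $K=\cosh^2(\delta/4)$ therefore works for all channels. ∎

The theorem does not require monotonicity. It also covers bosonic media, for which $g_c(b)\propto1/\sinh(b\omega_c/2)$ with $b>0$.

### C. The Best Constant

For $v>0$ and $0<s<1<t$, define

$$
\phi_v(t)=\frac{1-e^{-v(t-1)}}{1-e^{-vt}},\qquad\psi_v(s)=\frac{1-e^{-v(1-s)}}{e^{vs}-1},
$$

$$
K(v)\doteq\sup_{0<s<1<t}\frac{\phi_v(t)+\psi_v(s)}{s\,\phi_v(t)+t\,\psi_v(s)}.\tag{18}
$$

We set $K(0)=1$.

**Theorem 12 (Optimal inequality).** *For every monotone contact with largest quantum $\Omega$, every macrostate and every $\beta_0$, the contact temperature satisfies*

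$$
0\le(\beta-\beta_0)J\le K(v)\,\sigma,\qquad v=\Omega|\beta-\beta_0|.\tag{19}
$$

*For no $v>0$ can $K(v)$ be replaced by a smaller number. Moreover, for $v>0$,*

$$
1<K(v)\le\min\left\{\cosh^2\frac v4,\ \frac v{1-e^{-v}}\right\},\qquad K(v)=1+\frac{v^2}{16}+O(v^4).\tag{20}
$$

**Proof.** We abbreviate $\phi=\phi_v(t)$ and $\psi=\psi_v(s)$. The quotient in Eq. (18) is at most a number $K$ exactly when

$$
\phi\,(1-Ks)\le\psi\,(Kt-1).\tag{21}
$$

*Step 1: $K(v)$ is finite.* Let $K_1=v/(1-e^{-v})>1$. Then

$$
\phi\le K_1(t-1)\le K_1t-1,\qquad\psi=\frac{1-e^{-v}}{1-e^{-vs}}-1\ge\frac1{K_1s}-1\ge1-K_1s.
$$

Hence $\phi(1-K_1s)\le\phi\psi\le\psi(K_1t-1)$, and so $K(v)\le K_1$.

*Step 2: lower bounds.* Take $t=1+\tau$ and $s=1-\tau$. The quotient becomes $[1-\tau(\phi-\psi)/(\phi+\psi)]^{-1}$, where

$$
\frac\phi\psi=e^v\,\frac{\sinh[v(1-\tau)/2]}{\sinh[v(1+\tau)/2]}.
$$

For small $\tau$ this ratio exceeds one, so $K(v)>1$. For $\tau=v/4$ and small $v$, its logarithm is $v/2+O(v^3)$. This gives $K(v)\ge1+v^2/16+O(v^4)$.

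*Step 3: the inequality.* The first inequality in Eq. (19) is Proposition 10, and both are trivial if $\beta=\beta_0$. Otherwise put $K=K(v)$ and

$$
\mu=\inf_{t>1}\frac{Kt-1}{\phi_v(t)}\ge0.
$$

Since Eq. (21) holds for all $s$ and $t$,

$$
Kt-1\ge\mu\phi_v(t)\quad(t>1),\qquad Ks-1\ge-\mu\psi_v(s)\quad(0<s<1).\tag{22}
$$

Eqs. (13) and (14) give

$$
r_c\le\phi_{v_c}(t_c)\quad(t_c>1),\qquad r_c\le-\psi_{v_c}(t_c)\quad(0<t_c<1).
$$

The function $\phi_v(t)$ increases with $v$. Indeed, $v\,\partial_v\ln\phi_v(t)=B(vt-v)-B(vt)$, and $B(y)=y/(e^y-1)$ is decreasing. The function $\psi_v(s)$ decreases with $v$, because its numerator divided by $v$ decreases and its denominator divided by $v$ increases.

We may therefore replace $v_c$ by $v\ge v_c$ in both bounds on $r_c$. Eq. (22) then gives Eq. (15); the case $t_c=1$, where $r_c=0$, is immediate. Eq. (16) proves Eq. (19).

*Step 4: optimality.* Fix $s$ and $t$. Take two independent two-level systems, labelled $+$ and $-$, each with gap $\Omega$ and with no internal relaxation. Prepare them in EQ at $\beta_0+t\Delta$ and $\beta_0+s\Delta$, respectively. Eq. (6) is then an equality.

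Choose the monotone contact $g_\pm(b)=\gamma_\pm e^{\pm b\Omega/2}$, for which $r_+=\phi$ and $r_-=-\psi$. Adjust $\gamma_+/\gamma_-$ so that $J_+(\beta_0):J_-(\beta_0)=\psi:\phi$. Then $J(\beta_0+\Delta)=0$, so the contact inverse temperature is $\beta=\beta_0+\Delta$, and

$$
\frac{(\beta-\beta_0)J}{\sigma}=\frac{\phi+\psi}{s\phi+t\psi}.
$$

Taking the supremum over $s$ and $t$ proves optimality.

*Step 5: the remaining bound.* By Eq. (13), every $h_c$ lies in

$$
\left[\frac{1-e^{-v_c}}{v_c},\frac{e^{v_c}-1}{v_c}\right]\subset\left[\frac{1-e^{-v}}{v},\frac{e^{v}-1}{v}\right].
$$

Hence $\delta\le v$. Theorem 11 and Step 4 give $K(v)\le\cosh^2(v/4)$. Together with Step 2, this also proves the expansion. ∎

The claim of Ref. [1] amounts to $K=1$. Its valid form for monotone contacts is the following.

**Corollary 13.** *In any process with a monotone contact,*

$$
dS-\beta\,d_{\rm e}Q\ge-[K(v)-1]\,d_{\rm i}S.
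$$

*In a cycle,*

$$
\oint\beta\,d_{\rm e}Q\le\oint[K(v)-1]\,d_{\rm i}S.
$$

**Proof.** Insert Eq. (19) in Eq. (1), and use $\oint dS=0$. ∎

## V. Applications

### A. A Composite System

A system made of two parts, each in EQ, is the main illustration of the global temperature in Ref. [1]. Take two groups of $N$ two-level systems, with gaps $1$ and $2$. Let the ratios of excited to ground-state populations be $1/2$ and $2/7$, respectively.

Medium $\alpha$ acts on every particle, with downward rate $1$ and upward rate $x_\alpha^\omega$. We take $x_\alpha=e^{-\beta_\alpha}$ to be $x_1=3/4$ and $x_2=1/4$.

A particle with population ratio $y$ has net upward flux $(x_\alpha^\omega-y)/(1+y)$. In units of $1/144$, the fluxes for the two groups are $(24,31)$ from medium 1 and $(-24,-25)$ from medium 2. Thus $J_1=86N/144$ and $J_2=-74N/144$, and

$$
\frac{\dot S_1}{J_1}=\frac{24\ln2+31\ln(7/2)}{86},\qquad\frac{\dot S_2}{J_2}=\frac{24\ln2+25\ln(7/2)}{74}.
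$$

T2 requires the first number to be at least the second. However, their difference is

$$
\frac{36}{1591}\ln\frac78<0.
$$

No temperature satisfies T2 in this macrostate, however large $N$ is. The failure is extensive: under $74\,\mathcal G_1+86\,\mathcal G_2$ we have $\dot E=0$ and $\dot S=-N\ln(8/7)$.

### B. Ising Lattices

Consider Ising spins with coupling $\mathcal J>0$, zero field and Glauber single-spin flips.

On a ring, the only quantum is $4\mathcal J$, and Eq. (7) holds. Every macrostate, however inhomogeneous or correlated, has the exact global temperature

$$
\beta=\frac1{4\mathcal J}\ln\frac{\langle n_+\rangle}{\langle n_-\rangle}.
$$

Here $n_+$ counts the spins parallel to both neighbors, and $n_-$ those antiparallel to both.

On a periodic square lattice, the quanta are $4\mathcal J$ and $8\mathcal J$. Theorem 5 excludes every exact global temperature. Corollary 13 nevertheless gives

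$$
dS-\beta\,d_{\rm e}Q\ge-\sinh^2[2\mathcal J(\beta-\beta_0)]\;d_{\rm i}S.
$$

For $\mathcal J|\beta-\beta_0|\le0.05$, the violation is at most about one percent of the entropy generated. This holds for every lattice size and every macrostate, including those near the critical point.

## VI. Discussion and Conclusions

### A. The Meaning of the Global Temperature

For a given monotone contact, the Clausius statement fixes the temperature uniquely, which the derivative $(\partial S/\partial E)_\xi$ does not. At any one macrostate with $\beta A\ne0$, the freedom $\xi\to\xi+cE$ can be used to make the two agree. The Clausius equality $dQ=TdS$ of Ref. [1] can then be kept as the definition of the generalized macroheat. The sign of $dS-\beta\,d_{\rm e}Q$ is a separate dynamical question, which Theorems 5 and 12 answer.

The error in assuming that sign is governed by $\Omega|\beta-\beta_0|$, and not by the distance of $\rho$ from equilibrium. This explains why a global temperature can work well for a strongly inhomogeneous body when the exchanged quanta are small.

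### B. Scope

Our inequalities assume the Markovian dynamics of Eq. (2). We make no claim for strong coupling or for media with memory. The counterexamples lie within this class, which suffices to rule out a universal temperature.

Proposition 7 uses a highest energy level, and this assumption cannot be dropped. Take levels $n=0,1,2,\ldots$ and $x=e^{-\beta_\alpha}$, with $0<\eta<x<1$. Let the upward rates be

- $\eta$ for $n\to n+2$;
- $1-\eta$ for $0\to1$;
- $(1-\eta)(1-\eta/x)$ for $n\to n+1$ with $n\ge1$.

Fix the downward rates by detailed balance. With $y=e^{-b}$, Eq. (11) becomes

$$
f_{\alpha,n}(b)=\left(\frac yx-1\right)\left(1+\frac{\eta y}x\right)\left(1-\frac{1-\eta}{y}\mathbf 1_{n\ge1}-\frac\eta{y^2}\mathbf 1_{n\ge2}\right).
$$

Only the scalar prefactor depends on the medium. Hence statement (b) of Theorem 5 holds although there are two quanta. The classification for unbounded spectra remains open.

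### C. Summary

For finite systems with the dynamics of Eq. (2), a global temperature that makes both terms of Eq. (1) nonnegative exists exactly when the media are monochromatic. Otherwise it already fails for near-equilibrium macrostates with one internal variable. For every monotone contact, the contact temperature obeys the Clausius statement exactly. It obeys the entropy inequality up to the fraction $K(v)-1$ of the entropy generated, and this fraction cannot be reduced.
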